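\documentclass[10pt,letterpaper]{article}
\usepackage[left=1in,right=1in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Vscr}{\mathcal{V}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FH}{\mathrm{F}^\star_{\mathrm{H}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\cMod}{\mathrm{cMod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\ev}{\mathrm{ev}}
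\newcommand{\inv}{\mathrm{inv}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\infl}{\mathrm{inf}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\dRhat}{\widehat{\dR}}
\newcommand{\Infhat}{\widehat{\Inf}}
\newcommand{\That}{\widehat{T}}
\newcommand{\FMod}{\F^+\Mod}
\newcommand{\FModhat}{\widehat{\F^+\Mod}}
\newcommand{\FDAlg}{\F^+\DAlg}
\newcommand{\FDAlghat}{\widehat{\F^+\DAlg}}
\newcommand{\we}{\simeq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
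\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{variant}[theorem]{Variant}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Crystallization via a filtered cobar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \noindent
    We give a short proof of Antieau's crystallization theorem, which recovers derived de Rham
    cohomology from infinitesimal cohomology. The forgetful functor from crystalline to
    infinitesimal filtered derived commutative rings has a formula: on complete objects, it is the
    weight zero part of a filtered cobar construction.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

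This note concerns two ways of making a filtered complex into a derived commutative ring in the
sense of Bhatt, Mathew, and Raksit~\cite{raksit}. In the terminology of Antieau~\cite{antieau},
\begin{itemize}
    \item an {\em infinitesimal} filtered derived commutative ring is a derived commutative ring
        internal to filtered complexes;
    \item a complete {\em crystalline} filtered derived commutative ring is a graded derived
        commutative ring with a coaction of $\bD=\bZ\oplus\bZ[-1](-1)$, the bialgebra of functions
        on the graded circle.
\end{itemize}
In each setting $\gr^0$ has a left adjoint. The first is Hodge-filtered infinitesimal cohomology
and the second is Hodge-filtered derived de Rham cohomology. To extract a filtered complex from a
crystalline ring one has to shear, and shearing does not commute with derived symmetric powers. It
is therefore not clear that a crystalline ring has an underlying infinitesimal ring. That it does,
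for nonnegative filtrations, is the heart of~\cite[Thm.~1.1]{antieau}.

\begin{theorem}[Antieau]\label{thm:main}
    Fix a derived commutative ring $k$.
    \begin{enumerate}
        \item[{\em (1)}] On $\FMod_k$ one has a map of monads $\LSym^\infl\to\LSym^\crys$.
            Restriction along it has a left adjoint
            $$\divideontimes\colon\FDAlg^\infl_k\to\FDAlg^\crys_k,$$
            and $\divideontimes(\FH\Inf_{R/k})\we\FH\dR_{R/k}$ naturally in $R\in\DAlg_k$.
        \item[{\em (2)}] On $\FModhat_k$ one has a map of monads $\LSym^\infl\to\LSym^\crys$.
            Restriction along it has a left adjoint
            $$\divideontimes\colon\FDAlghat^\infl_k\to\FDAlghat^\crys_k,$$
            and $\divideontimes(\FH\Infhat_{R/k})\we\FH\dRhat_{R/k}$ naturally in $R\in\DAlg_k$.
    \end{enumerate}
\end{theorem}

We prove the theorem by writing down the forgetful functor. Filter $\bD$ by placing its
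augmentation ideal in filtration $1$, and call the result $\F^\star\bD$. A complete crystalline ring
$X$, with the trivial filtration, is a comodule over $\F^\star\bD$. Set
\begin{equation}\label{eq:formula}
    U(X)=\text{the weight $0$ part of }\Tot\big(X\otimes(\F^\star\bD)^{\otimes\bullet}\big).
\end{equation}
No shearing occurs here: the formula involves only coproducts and limits of derived commutative
rings, so $U(X)$ is an infinitesimal ring. The shear appears when one computes the underlying
complex. The weight $n$ part $X^n$ contributes in cosimplicial degree $n$, tensored with $n$ copies
of $\bZ[-1]$, and so $\gr^nU(X)\we X^n[-2n]$. A zig-zag with two arrows then identifies $U(X)$ with
the filtered $\bE_\infty$-ring underlying $X$. Part (2) follows by passing to left adjoints, and
part (1) by the universal property of the uncompleted crystalline monad.

The proof in~\cite{antieau} constructs the map of monads first. It develops connective covers and
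derived approximations of filtered polynomial monads, uses the Dold--Puppe bound on the
Tor-amplitude of derived symmetric powers to factor a map out of the $\bE_\infty$-monad, and
reaches complete filtrations as a limit over truncated ones. We need none of these steps. Our proof
of part (2) uses the foundations required to state it, and it makes no connectivity estimate and no
calculation of a symmetric power. Part (1) also needs Lemma~\ref{lem:decompletion}, which supplies
the details of the definition of the uncompleted monad.

\paragraph{Related work.}
The closest precursor of~\eqref{eq:formula} is an observation of Raksit, reported
in~\cite[Sec.~1]{antieau} and based on~\cite{mrt,raksit}: circle fixed points make $\dRhat_{R/k}$,
without its Hodge filtration, into a derived commutative ring. This is the idea behind $\F^0U(X)$.
What we add is that filtering $\bD$ produces the whole filtration. For graded rings, To\"en and
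Vezzosi lift shearing to a functor on cosimplicial-simplicial rings, their red
shift~\cite[Sec.~5]{tv-inf}, and they compare the two kinds of derived foliation in~\cite{tv-book}.
Formula~\eqref{eq:formula} is also a derived form of the classical fact that the Dold--Kan
denormalization of a commutative dga is a cosimplicial commutative ring;
see~\cite[Sec.~5]{cabrera-delhoyo} for a recent account and Example~\ref{ex:smooth} below.
Magidson~\cite{magidson} characterizes de Rham cohomology using a different notion, filtered
divided power rings, for which an underlying infinitesimal ring is part of the definition. General
methods for extending functors and monads to nonconnective objects are given
in~\cite{ahkn,brantner-mathew}. The Kan extension argument in Lemma~\ref{lem:decompletion} is
modeled on~\cite[Sec.~3]{brantner-mathew}.

Like Antieau's, our map of monads is compatible with the underlying $\bE_\infty$-structures. We do
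not compare the two maps further, and we do not treat the intermediate categories of coherent cdgas
in~\cite[Sec.~11]{antieau}, which play no role in Theorem~\ref{thm:main}.

\paragraph{Outline.}
Section~\ref{sec:dalg} lists the results we quote and Section~\ref{sec:fdalg} defines the terms in
Theorem~\ref{thm:main}. The functor $U$ is constructed and computed in Section~\ref{sec:cobar}. The
theorem is deduced in Section~\ref{sec:crystallization}. No result of~\cite{antieau} is used.

\paragraph{Notation.}
We write $\Mod$ for the derived $\infty$-category of $\bZ$; any static commutative ring could replace
$\bZ$ throughout. Graded objects form $\Gr\Cscr=\Fun(\bZ^\delta,\Cscr)$, with $\bZ^\delta$ discrete.
The weight $n$ part of $X$ is $X^n=\ev^nX$, and $N(n)$ is $N$ placed in weight $n$. Nonnegative
filtrations form $\F^+\Cscr=\Fun(\bN^\op,\Cscr)$. The left adjoint of $M\mapsto\F^nM$ is $\ins^n$, so
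$\F^i\ins^nN$ is $N$ for $i\leq n$ and $0$ for $i>n$. A filtration is complete if $\lim_i\F^iM\we0$,
and a hat on a category denotes its complete objects. The functor $\gr^*$ preserves limits and
colimits and is conservative on complete objects. Tensor products are Day convolutions, completed in
the case of $\FModhat$.

\section{Derived commutative rings}\label{sec:dalg}

Let $I$ be a finite product of copies of $\bZ^\delta$, $\bZ^\delta_{\leq0}$, and $\bN^\op$, symmetric
monoidal under addition, and let $\Cscr=\Fun(I,\Mod)$. This is a derived algebraic
context~\cite[Const.~4.3.4]{raksit}, and we need no others.

\begin{recollection}[Derived commutative rings]\label{rec:dalg}
    The presentable $\infty$-category $\DAlg(\Cscr)$ consists of the modules over a monad
    $\LSym=\bigoplus_{r\geq0}\LSym^r$ on $\Cscr$. The functor $\LSym^r$ is the classical symmetric
    power on finite free objects, and it preserves sifted colimits and finite
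    totalizations; see~\cite[Sec.~4.2]{raksit} and~\cite[Prop.~3.37]{brantner-mathew}. The forgetful
    functor $\DAlg(\Cscr)\to\CAlg(\Cscr)$ preserves limits and
    colimits~\cite[Prop.~4.2.27]{raksit}, so the coproduct is the tensor product. We abbreviate
    $\DAlg(\Mod)$ to $\DAlg$ and $\DAlg(\Gr\Mod)$ to $\Gr\DAlg$.
\end{recollection}

\begin{recollection}[Change of index]\label{rec:index}
    Let $f\colon I\to J$ be an order-preserving homomorphism. The adjunction between left Kan
    extension $f_!$ and restriction $f^*$ lifts to derived commutative rings, compatibly with the
    induced adjunction on $\bE_\infty$-rings. This is~\cite[Rem.~4.2.25]{raksit}, applied to the
    morphism of contexts $f_!$.
\end{recollection}

\begin{recollection}[Comodules]\label{rec:comodules}
    By a derived bialgebra we mean a coalgebra $B$ in $\DAlg(\Cscr)$. The $\infty$-category
    $\cMod_B(\Cscr)$ is symmetric monoidal, naturally in $(\Cscr,B)$, and
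    $\CAlg(\cMod_B(\Cscr))\we\cMod_B(\CAlg(\Cscr))$. The forgetful functor
    $\cMod_B(\DAlg(\Cscr))\to\cMod_B(\Cscr)$ is monadic, and its monad is $\LSym$ on underlying
    objects. See~\cite[Sec.~2.2 and Const.~4.2.32]{raksit}.
\end{recollection}

We also use two standard categorical facts.

\begin{recollection}[Invariants]\label{rec:invariants}
    Let $\Vscr$ be a symmetric monoidal $\infty$-category with totalizations and let
    $\mathbf{1}\to B$ be a map of coalgebras. The trivial comodule functor
    $\triv\colon\Vscr\to\cMod_B(\Vscr)$ has as right adjoint the cobar construction
    $$\inv_B(X)=\Tot(X\otimes B^{\otimes\bullet}).$$
    Indeed, $X$ is the totalization of its cofree resolution $X\otimes B^{\otimes\bullet+1}$, and the
    invariants of a cofree comodule $Y\otimes B$ are $Y$. The counit of the adjunction is the
    projection to cosimplicial degree $0$. By the formula, a symmetric monoidal functor which
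    preserves totalizations commutes with invariants.

    Suppose that $\Vscr=\Cscr$. The codegeneracies are given by the counit of $B$, so the $n$th
    normalized term is $X\otimes\overline{B}^{\otimes n}$, where
    $\overline{B}=\fib(B\to\mathbf{1})$. The stable Dold--Kan
    correspondence~\cite[Sec.~1.2.4]{ha} then describes the layers of the tower of partial
    totalizations:
    \begin{equation}\label{eq:layers}
        \fib(\Tot_n\to\Tot_{n-1})\we X\otimes\overline{B}^{\otimes n}[-n].
    \end{equation}
\end{recollection}

\begin{recollection}[Maps of monads]\label{rec:monads}
    Let $G\colon\Ascr\to\Escr$ have a left adjoint $L$ and let $S$ be a monad on $\Escr$. Since $GL$
    is the endomorphism monad of $G$, lifts of $G$ to $\LMod_S(\Escr)$ correspond to maps of monads
    $S\to GL$~\cite[Lem.~4.7.3.1]{ha}. If $G$ is monadic, the lift is restriction along this map.
\end{recollection}

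\section{Filtered derived commutative rings}\label{sec:fdalg}

The notions in this section are those of~\cite{antieau}. We state the crystalline ones in the
sheared-up form of~\cite[Def.~5.1.10]{raksit}.

\begin{definition}[Infinitesimal rings]
    Let $\FDAlg^\infl=\DAlg(\FMod)$, with monad $\LSym^\infl$. Because $\gr^*$ commutes with
    $\LSym$, this monad descends to a sifted colimit preserving monad on $\FModhat$, whose modules
    form the full subcategory $\FDAlghat^\infl$ of complete objects~\cite[Secs.~4.1, 4.3]{raksit}.
    Both categories have a functor $\gr^0$ to $\DAlg$.
\end{definition}

\begin{recollection}[The graded circle]\label{rec:circle}
    The graded module $\bD=\bZ\oplus\bZ[-1](-1)$, called $\bD_+^\vee$ by Raksit, is a derived
    bialgebra~\cite[Prop.~5.1.7]{raksit}. The functor $M\mapsto\gr^*M[2*]$ lifts to a symmetric
    monoidal equivalence
    $$\Phi\colon\FModhat\xrightarrow{\ \we\ }\cMod^+_\bD(\Gr\Mod),$$
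    where $+$ indicates comodules concentrated in nonnegative
    weights~\cite[Thm.~3.2.14, Prop.~3.3.4]{raksit}. The symmetric monoidal functors
    $N\mapsto\Phi(\ins^0N)$ and $N\mapsto\triv\,N(0)$ agree. Indeed, $\Phi$ shows that $\ev^0$ is an
    equivalence from comodules concentrated in weight $0$ to $\Mod$, and both functors are inverse
    to it.
\end{recollection}

\begin{definition}[Complete crystalline rings]
    Let $\FDAlghat^\crys=\cMod^+_\bD(\Gr\DAlg)$. An object $X$ has the underlying filtered
    $\bE_\infty$-ring $\Phi^{-1}X$, and $\gr^0X$ denotes the derived commutative ring $X^0$. By
    Recollection~\ref{rec:comodules}, $\FDAlghat^\crys$ is monadic over $\FModhat$, and its monad
    $\LSym^\crys$ preserves sifted colimits.
\end{definition}

Let $\That$ be the monad of the composite right adjoint $\FDAlghat^\crys\to\FModhat\subseteq\FMod$.
The uncompleted crystalline monad is the approximation of $\That$ by a functor preserving sifted
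colimits. We construct it next; it is needed only for part (1) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:decompletion}
    There is a sifted colimit preserving endofunctor $T$ of $\FMod$ with a map $T\to\That$ such that
    \begin{enumerate}
        \item[{\em (a)}] $\gr^*T\to\gr^*\That$ is an equivalence, and
        \item[{\em (b)}] $\Map(G,T)\to\Map(G,\That)$ is an equivalence for every sifted colimit
            preserving endofunctor $G$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For a $\bD$-comodule $X$, the splitting $\LSym X=\bigoplus_r\LSym^rX$ is one of comodules: form
    the free algebra with a second grading, in which $X$ has degree $1$ and $\bD$ has degree $0$,
    and then sum over that grading. Applying $\Phi^{-1}$ gives functors $\That^r\to\That$ with
    complete values such that $\gr^*\That^r(M)[2*]\we\LSym^r(\gr^*M[2*])$. Let $M_n\to M$ be
    obtained by replacing $\F^iM$ with $0$ for $i>n$, so that $M\we\colim_nM_n$. Put
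    $$T(M)=\bigoplus_{r\geq0}\colim_n\That^r(M_n).$$
    Part (a) holds because $\gr^*$ and $\LSym^r$ preserve filtered colimits. We have
    $\F^i\That^r(M_n)\we0$ for $i>rn$, so we can check on graded pieces that
    $M\mapsto\That^r(M_n)$ preserves sifted colimits. Hence $T$ preserves them.

    For (b), let $\Fscr_n\subseteq\FMod$ consist of those $M$ with $M_n\we M$ and with every $\F^iM$
    being $(-2n)$-connective. It is freely generated under sifted colimits by the category $\Pscr_n$
    of finite sums of the objects $\ins^i\bZ[-2n]$ for $0\leq i\leq n$, and its inclusion has the
    right adjoint $\rho_nM=\tau_{\geq-2n}M_n$. Thus $G\rho_n$ is the left Kan extension of
    $G|_{\Pscr_n}$~\cite[Prop.~5.5.8.15]{htt}. As $G\we\colim_nG\rho_n$, it is enough to show that
    $T(P)\to\That(P)$ is an equivalence for $P\in\Pscr_n$. By (a), this amounts to the completeness of
    $T(P)=\bigoplus_r\That^r(P)$.

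    The object $\gr^*P[2*]$ is a finite sum of objects $\bZ[2i-2n](i)$ with $i\leq n$, so it is a
    finite totalization of finite free graded modules. Its derived symmetric powers are therefore
    coconnective, by Recollection~\ref{rec:dalg}. In other words, $\gr^j\That^r(P)$ has no homotopy
    above degree $-2j$. The same holds for $\F^j\That^r(P)$, as this filtration is finite, and hence
    for $\F^jT(P)$. So $\lim_j\F^jT(P)\we0$.
\end{proof}

\begin{construction}[Crystalline rings]\label{const:uncompleted}
    The sifted colimit preserving endofunctors over $\That$ form a monoidal $\infty$-category, and
    $T$ is its final object by (b). Hence $T$ is its final algebra~\cite[Secs.~2.2.2, 3.2.2]{ha}.
    That is, $T\to\That$ is a map of monads in a unique way, and
    \begin{equation}\label{eq:universal}
        \text{every map of monads $S\to\That$, with $S$ preserving sifted colimits, factors uniquely
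        through $T$.}
    \end{equation}
    On $\FMod$ we put $\LSym^\crys=T$ and $\FDAlg^\crys=\LMod_T(\FMod)$. Applying~\eqref{eq:universal}
    to the free $\bE_\infty$-ring monad $\Sym$ gives these objects underlying filtered
    $\bE_\infty$-rings.

    The map $T\to\That$ yields a functor $\iota\colon\FDAlghat^\crys\to\FDAlg^\crys$. Its left
    adjoint $A\mapsto\widehat{A}$ takes $TM$ to $\That M$ and is computed in general by realizing
    the bar resolution. The unit $A\to\iota\widehat{A}$ is an equivalence on $\gr^*$. This is (a)
    for free $A$, and it follows for all $A$ because the bar resolution is split in $\FMod$ and
    $\gr^*$ preserves realizations in $\FDAlghat^\crys$. In particular, $\iota$ is fully faithful.
    The derived commutative ring $\gr^0A$ is defined to be $\gr^0\widehat{A}$.
\end{construction}

\begin{variant}[Derived base rings]\label{var:base}
    For $k\in\DAlg$, the filtered $\bE_\infty$-ring $\ins^0k$ is a complete infinitesimal ring, and
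    it underlies the complete crystalline ring $\triv\,k(0)$. A subscript $k$ on any of our
    categories of rings denotes the slice under the corresponding object. By Barr--Beck, the four
    filtered slice categories are monadic over $\FMod_k$ or $\FModhat_k$, by way of underlying
    filtered $\bE_\infty$-$k$-algebras. This defines the monads in Theorem~\ref{thm:main}.
\end{variant}

\begin{definition}[Infinitesimal and de Rham cohomology]\label{def:cohomology}
    The functors $\gr^0$ from the presentable $\infty$-categories $\FDAlg_k^\infl$,
    $\FDAlghat_k^\infl$, $\FDAlg_k^\crys$, and $\FDAlghat_k^\crys$ to $\DAlg_k$ preserve limits and
    filtered colimits. Their left adjoints send $R$ to, respectively,
    $$\FH\Inf_{R/k},\qquad\FH\Infhat_{R/k},\qquad\FH\dR_{R/k},\qquad\FH\dRhat_{R/k}.$$
\end{definition}

\begin{remark}[Comparison to Antieau]
    In~\cite[Sec.~7]{antieau}, the uncompleted monad is described as a sifted colimit preserving
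    monad obtained from $\That$ by left Kan extension from compact objects. For this, the extension
    must be made in each $\That^r$ separately, which is what our formula for $T$ does. Extending
    $\That$ as a whole gives a functor $T'$ whose value at $\ins^1\bZ$ is the completion of
    $T(\ins^1\bZ)\we\bigoplus_r\ins^r\bZ$. If $T'$ preserved sifted colimits, it would satisfy (b)
    and so agree with $T$. In any case, $T'$ satisfies (a) and the analogue of (b) for filtered
    colimits, and our proof of Theorem~\ref{thm:main} applies to it as well.
\end{remark}

\begin{remark}[Comparison to the de Rham complex]
    The left adjoints in~\cite{antieau} are formed among $\bZ$-indexed filtrations, which gives the
    same result. They take $\LSym_k(N)$ to the free algebra on the nonnegative filtration
    $\underline{N}=\fib(\ins^0N\to\ins^1N)$, and every $R$ is a realization of free algebras.

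    For smooth $R$, Raksit identifies $\FH\dRhat_{R/\bZ}$ with the Hodge-filtered de Rham
    complex~\cite[Sec.~5.3]{raksit}. If $R=\LSym(N)$ with $N$ free of rank $d$, it follows that
    $\F^i\That^r(\underline{N})\we0$ for all $r$ and all $i>d$. So
    $\FH\dR_{R/\bZ}=T(\underline{N})$ is already complete. Since $\FH\dR_{-/\bZ}$ preserves sifted
    colimits, on animated rings it is Illusie's derived de Rham complex.
\end{remark}

\section{The filtered cobar construction}\label{sec:cobar}

\begin{construction}[The filtration on $\bD$]\label{const:filteredD}
    As $\bD$ lies in nonpositive weights, Recollection~\ref{rec:index} lets us regard it as a derived
    bialgebra in $\Fun(\bZ^\delta_{\leq0},\Mod)$. Let $\F^\star\bD$ be its left Kan extension along
    the homomorphism
    $$\bZ^\delta_{\leq0}\to\bN^\op\times\bZ^\delta,\qquad-n\mapsto(n,-n).$$
    This is a derived bialgebra in $\F^+\Gr\Mod$, and the fiber of its counit is
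    $\ins^1\bZ[-1](-1)$.

    Since $0$ is final in $\bN^\op$, the functor $\F^0$ is both the right adjoint of $\ins^0$ and
    left Kan extension along $\bN^\op\to*$. (The two resulting lifts to derived commutative rings
    agree: apply the second to the counit of the first.) The second description shows that
    $\F^0\bD\we\bD$ as derived bialgebras. The first gives the counit
    $$\epsilon\colon\ins^0\bD\to\F^\star\bD,$$
    which is the identity on $\F^0$. It is a map of derived bialgebras, because a natural
    transformation between functors preserving finite coproducts is symmetric monoidal for the
    coproduct.
\end{construction}

\begin{construction}[The functor $U$]\label{const:U}
    Let $\epsilon_*$ denote corestriction of comodules along $\epsilon$. Define
    $$U=\ev^0\circ\inv_{\F^\star\bD}\circ\epsilon_*\circ\ins^0\colon\ \cMod^+_\bD(\Gr\Mod)\to\FMod.$$
    This is~\eqref{eq:formula}. It is lax symmetric monoidal, since $\ins^0$ and $\epsilon_*$ are
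    symmetric monoidal while $\inv$ and $\ev^0$ are right adjoints of symmetric monoidal functors.
    The same composite, formed in derived commutative rings, is a functor
    $$U\colon\FDAlghat^\crys=\cMod^+_\bD(\Gr\DAlg)\to\FDAlg^\infl.$$
    On underlying $\bE_\infty$-rings the second functor is induced by the first. For $\ins^0$ and
    $\ev^0$ this is Recollection~\ref{rec:index}, for $\epsilon_*$ it is clear, and for $\inv$ it is
    Recollection~\ref{rec:invariants} applied to $\DAlg(\Cscr)\to\CAlg(\Cscr)$. In both settings,
    projection to cosimplicial degree $0$ is a natural map
    $$\pi\colon U(X)\to\ins^0X^0.$$
\end{construction}

It remains to identify the first functor $U$ with $\Phi^{-1}$. This is a statement about modules.

\begin{lemma}\label{lem:compute}
    Let $X\in\cMod^+_\bD(\Gr\Mod)$.
    \begin{enumerate}
        \item[{\em (a)}] The filtration $U(X)$ is complete, $\gr^nU(X)\we X^n[-2n]$ naturally in $X$,
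            and $\gr^0\pi$ is an equivalence.
        \item[{\em (b)}] The functor $\F^0U\Phi$ is right adjoint to $\ins^0\colon\Mod\to\FModhat$,
            and the resulting equivalence $\F^0U\Phi\we\F^0$ is one of lax symmetric monoidal
            functors.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By~\eqref{eq:layers}, $U(X)$ is the limit of a tower whose $n$th layer is
    $$\ev^0\big(\ins^0X\otimes(\ins^1\bZ[-1](-1))^{\otimes n}\big)[-n]\we\ins^nX^n[-2n].$$
    This layer is complete and its only nonzero graded piece is $\gr^n$. Limits preserve
    completeness and commute with $\gr^*$, and $\pi$ is the map to the bottom of the tower. This
    proves (a).

    The functor $\F^0\colon\F^+\Gr\Mod\to\Gr\Mod$ is symmetric monoidal and preserves limits, so it
    commutes with invariants. It takes $\epsilon$ to the identity of $\bD$. Hence
    $\F^0U\we\ev^0\circ\inv_\bD$ as lax symmetric monoidal functors. The latter is right adjoint to
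    $N\mapsto\triv\,N(0)$, which is $\Phi\circ\ins^0$ by Recollection~\ref{rec:circle}. This proves
    (b).
\end{proof}

\begin{proposition}\label{prop:inverse}
    There is an equivalence $U\Phi\we\id$ of lax symmetric monoidal endofunctors of $\FModhat$ which
    on $\F^0$ is that of Lemma~\ref{lem:compute}{\em (b)}.
\end{proposition}

\begin{proof}
    Put $V=U\Phi$. By Lemma~\ref{lem:compute}(a), $\gr^jV(M)\we\gr^jM$ naturally in $M$. For
    $i\in\bN$, let $M^{\geq i}$ be the complete filtration with $\F^jM^{\geq i}=\F^{\max(i,j)}M$.
    Lemma~\ref{lem:compute}(b) gives the first equivalence in the zig-zag
    \begin{equation}\label{eq:zigzag}
        \F^iM=\F^0M^{\geq i}\we\F^0V(M^{\geq i})\longleftarrow\F^iV(M^{\geq i})
        \longrightarrow\F^iV(M).
    \end{equation}
    The left arrow is an equivalence because $\gr^jV(M^{\geq i})\we0$ for $j<i$. The right arrow is
    an equivalence because $V(M^{\geq i})\to V(M)$ is a map of complete filtrations which is an
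    equivalence on $\gr^j$ for $j\geq i$.

    By the universal property of Day convolution~\cite[Sec.~2.2.6]{ha}, lax symmetric monoidal
    functors $\Escr\to\FMod$ are the same as lax symmetric monoidal functors
    $\Escr\times\bN^\op\to\Mod$. So we have to see that~\eqref{eq:zigzag} is a zig-zag of lax
    symmetric monoidal functors of $(M,i)$. The map of posets
    $\max\colon\bN^\op\times\bN^\op\to\bN^\op$ is lax symmetric monoidal, since
    $$\max(i,j)+\max(i',j')\geq\max(i+i',j+j').$$
    Hence so is $(M,i)\mapsto M^{\geq i}$, and hence so is each term of~\eqref{eq:zigzag}. The first
    equivalence is monoidal by Lemma~\ref{lem:compute}(b). The two arrows are monoidal because they
    are induced by the morphisms $i\to0$ of the poset $\bN^\op$, which form a monoidal natural
    transformation. For $i=0$ both arrows are identities.
\end{proof}

\section{The crystallization functor}\label{sec:crystallization}

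\begin{theorem}[Forgetful functors]\label{thm:forget}
    For every derived commutative ring $k$ there are functors
    $$U\colon\FDAlghat^\crys_k\to\FDAlghat^\infl_k\qquad\text{and}\qquad
    U'\colon\FDAlg^\crys_k\to\FDAlg^\infl_k$$
    which commute with the forgetful functors to filtered $\bE_\infty$-$k$-algebras and with the
    functors $\gr^0$ to $\DAlg_k$.
\end{theorem}

\begin{proof}
    Suppose first that $k=\bZ$. The functor $U$ of Construction~\ref{const:U} has complete values by
    Lemma~\ref{lem:compute}(a), and it preserves underlying filtered $\bE_\infty$-rings by
    Proposition~\ref{prop:inverse}. The natural map of derived commutative rings
    $\gr^0\pi\colon\gr^0U(X)\to X^0$ is an equivalence by Lemma~\ref{lem:compute}(a).

    By Recollection~\ref{rec:monads}, $U$ gives a map $\LSym^\infl\to\That$ of monads on $\FMod$
    under $\Sym$. By~\eqref{eq:universal}, it factors uniquely through a map $\LSym^\infl\to T$,
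    again under $\Sym$. Let $U'$ be restriction along this map. Then $U'$ preserves underlying
    filtered $\bE_\infty$-rings and $U'\iota\we U$. Since $A\to\iota\widehat{A}$ is an equivalence
    on $\gr^*$, we get natural equivalences of derived commutative rings
    $$\gr^0U'(A)\we\gr^0U(\widehat{A})\we\gr^0\widehat{A}=\gr^0A.$$

    Now let $k$ be arbitrary. The comodule $\epsilon_*\ins^0(\triv\,k(0))$ is trivial, so the units
    of the adjunctions defining $\inv$ and $\ev^0$ give a map of infinitesimal rings
    $$\eta\colon\ins^0k\to U(\triv\,k(0)).$$
    We have $\pi\eta\we\id$ by a triangle identity. The composite of $\eta$ with the equivalence of
    $\bE_\infty$-rings $U(\triv\,k(0))\we\ins^0k$ from Proposition~\ref{prop:inverse} is also the
    identity. Indeed, a map out of $\ins^0k$ is determined on $\F^0$, and there the equivalence is
    that of Lemma~\ref{lem:compute}(b), which matches the units. Thus $\eta$ is an equivalence,
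    compatible with both $\gr^0$ and the underlying $\bE_\infty$-structures. We conclude by passing
    to the slices of Variant~\ref{var:base}, for $U$ and for $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Theorem~\ref{thm:forget}, $U$ commutes with the monadic forgetful functors to $\FModhat_k$.
    By Recollection~\ref{rec:monads}, it is restriction along a map of monads
    $\LSym^\infl\to\LSym^\crys$. It preserves limits and filtered colimits, which on both sides are
    computed in $\FModhat_k$, so it has a left adjoint
    $\divideontimes$~\cite[Cor.~5.5.2.9]{htt}. Taking left adjoints in the equivalence
    $\gr^0\circ U\we\gr^0$ gives
    $$\divideontimes(\FH\Infhat_{R/k})\we\FH\dRhat_{R/k},$$
    naturally in $R$. This is part (2). The same argument with $U'$ and $\FMod_k$ gives part (1).
\end{proof}

\begin{example}\label{ex:smooth}
    Let $R$ be smooth over a static commutative ring $k$. The comodule $X$ corresponding to
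    $\FH\dRhat_{R/k}$ has $X^i\we\Omega^i_{R/k}[i]$~\cite[Sec.~5.3]{raksit}. The shifts cancel in
    weight $0$, and the $n$th cosimplicial term of~\eqref{eq:formula} is the static ring
    $$\bigoplus_{i=0}^n\Omega^i_{R/k}\otimes\Lambda^i(\bZ^n),$$
    with $\F^j$ the sum over $i\geq j$. These are the terms of the denormalization of the de Rham
    complex. So the infinitesimal structure on Hodge-filtered de Rham cohomology is presented by an
    ordinary cosimplicial filtered commutative ring.
\end{example}

\end{document}
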